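\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{notation}[thm]{Notation}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title[The cubic Mordell-Schinzel conjecture]{A short proof of the \\ Mordell-Schinzel conjecture for cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Koll\'ar and Li (2024) that the cubic equations $xyz=A(x)+B(y)-c$ have infinitely many integer solutions. It uses neither Schinzel's theorem nor a computer.
\end{abstract}

\maketitle

In \cite{Mor52}, Mordell introduced a recursion that produces integer solutions of $xyz=ax^3+by^3+c$. Once lower degree terms are added, cancellations make it much less clear that the recursion gives infinitely many different solutions. Schinzel dealt with this for $|abc|>1$ in \cite[Thm.4]{Sch15}. Koll\'ar and Li \cite[Thm.3]{KL24} completed the cubic case, combining Schinzel's theorem with the isomorphisms of \cite{KVP24} and computer searches. Here we prove the whole result from scratch.

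\begin{notation}\label{not}
Given polynomials
$$
A(t)=at^3+a_2t^2+a_1t+c \qtq{and} B(t)=bt^3+b_2t^2+b_1t+c
$$
in $\z[t]$ with $ab\neq 0$, let $S_{A,B}$ be the affine surface
$$
xyz=A(x)+B(y)-c=ax^3+by^3+c+a_2x^2+a_1x+b_2y^2+b_1y.
$$
For a real cubic $H(t)=t^3+h_2t^2+h_1t+1$ put $\bar H(t):=t^3H(1/t)$ and
$$
\|H\|:=\max\bigl\{|H(1)|,|H(-1)|\bigr\}=|h_1+1|+|h_2+1|.
$$
Passing to $\bar H$ interchanges $h_1$ and $h_2$, so $\|\bar H\|=\|H\|$.
\end{notation}

\begin{thm}[Schinzel, Koll\'ar-Li]\label{main.thm}
Each of the surfaces $S_{A,B}$ contains infinitely many integral points.
\end{thm}

\begin{say}[Plan of the proof]\label{plan}
For $c=0$ the $z$-axis lies on $S_{A,B}$, so from now on $c\neq 0$.

We write Mordell's recursion as a sequence of surfaces $S_0=S_{A,B}, S_1, S_2,\dots$, along which suitable integral points descend from $S_{r+1}$ to $S_r$; see Lemma~\ref{descent.lem}.

The coefficients of $S_r$ may grow very fast. However, after rescaling the coordinates by real cube roots, the sequence becomes periodic. Thus a single inequality shows that a point which is large in the rescaled coordinates gets larger at every step of the descent. It remains to find a large point on infinitely many of the $S_r$; see Corollary~\ref{large.cor}.

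If $|abc|>1$ then the scaling factors tend to infinity, which makes an obvious point large; see Paragraph~\ref{nonunit.say}. If $|abc|=1$ then one large point suffices. In Paragraph~\ref{unit.say} we give it by a formula, apart from three cases where we simply list it.
\end{say}

\begin{say}[The surfaces $S_r$]\label{seq.say}
Starting with $(A_0,B_0):=(A,B)$, set
$$
A_1(t):=ac\,B(t) \qtq{and} B_1(t):=c^{-1}t^3A(c/t)=t^3+a_1t^2+a_2ct+ac^2.
\eqno{(\ref{seq.say}.1)}
$$
This is again a pair as in Notation~\ref{not}, with $(a,b,c)$ replaced by $(abc,1,ac^2)$. Repeating the construction gives pairs $(A_r,B_r)$, with constant terms $c_r\neq 0$, and surfaces $S_r:=S_{A_r,B_r}$. By (\ref{seq.say}.1), for $r\geq 1$ the polynomial $B_r$ is monic and
$$
\mbox{every prime factor of $c_r$ divides all coefficients of $A_r$.}
\eqno{(\ref{seq.say}.2)}
$$
\end{say}

\begin{lem}\label{descent.lem}
Let $(y,w,u)$ be an integral point of $S_1$ such that $w\neq 0$ and $\gcd(w,c_1)=1$. Then $S_0$ has an integral point $(x,y,z)$ with $x=B(y)/w$. If every prime factor of $c$ divides $a_1$, then also $\gcd(y,c)=1$.
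\end{lem}

\begin{proof}
The equation of $S_1$ says that
$$
ywu=ac\,B(y)+w(w^2+a_1w+a_2c).
$$
Since $w$ is prime to $ac$, we see that $x:=B(y)/w$ is an integer, and
$$
yu=acx+a_2c+a_1w+w^2.
\eqno{(\ref{descent.lem}.1)}
$$
Now $xw=B(y)\equiv c \pmod y$. So $\gcd(y,w)$ divides both $c$ and $w$, hence it is $1$. Replacing $c$ by $xw$ in (\ref{descent.lem}.1) shows that $y$ divides $w(ax^2+a_2x+a_1+w)$. Therefore
$$
yz=ax^2+a_2x+a_1+w \qtq{for some} z\in\z.
$$
Multiplying by $x$ gives $xyz=A(x)-c+B(y)$.

Finally, by (\ref{descent.lem}.1), a prime that divides $y$, $c$ and $a_1$ would divide $w$, contrary to $\gcd(y,w)=1$.
\end{proof}

\begin{say}[Rescaling]\label{scale.say}
Using real cube roots, set
$$
\alpha:=\sqrt[3]{c/a},\quad \beta:=\sqrt[3]{c/b},\quad
P(t):=A(\alpha t)/c,\quad Q(t):=B(\beta t)/c.
$$
Then $P,Q$ are real, monic cubics with constant term $1$. Define $\alpha_r,\beta_r,P_r,Q_r$ in the same way from $(A_r,B_r)$. We have $\alpha_1^3=c/b$ and $\beta_1^3=ac^2$, so $\alpha_1=\beta$ and $\beta_1=c/\alpha$. Substituting into (\ref{seq.say}.1) gives $P_1(t)=B(\beta t)/c$ and $Q_1(t)=t^3A(\alpha/t)/c$. The same computation applies at every step, thus
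$$
\alpha_{r+1}=\beta_r,\quad \beta_{r+1}=c_r/\alpha_r \qtq{and}
(P_{r+1},Q_{r+1})=(Q_r,\bar P_r).
\eqno{(\ref{scale.say}.1)}
$$
In particular, each $Q_r$ is one of $P,Q,\bar P,\bar Q$, and so
$$
\|Q_r\|\leq d:=\max\bigl\{\|P\|,\|Q\|\bigr\}.
\eqno{(\ref{scale.say}.2)}
$$
Since $c_r=\alpha_r\beta_{r+1}$, the relation $x=B_r(y)/w$ can be written as
$$
\frac{x}{\alpha_r}=\frac{Q_r(y/\beta_r)}{w/\beta_{r+1}}.
\eqno{(\ref{scale.say}.3)}
$$
We call an integral point $(x,y,z)$ of $S_r$ {\it large} if
$$
y\neq 0,\quad \gcd(y,c_r)=1 \qtq{and} |x/\alpha_r|\geq \max\bigl\{d+3,\,|y/\beta_r|\bigr\}.
$$
\end{say}

\begin{cor}\label{large.cor}
If $S_r$ has a large point for infinitely many $r$, then $S_0$ has infinitely many integral points.
\end{cor}

\begin{proof}
Let $(y,w,u)$ be a large point of $S_{r+1}$, and set $s:=|y/\alpha_{r+1}|=|y/\beta_r|$. Thus $s\geq d+3$ and $0<|w/\beta_{r+1}|\leq s$. By (\ref{scale.say}.2), we can write
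$$
Q_r(t)=t^3-t^2-t+1+(e_2t^2+e_1t) \qtq{where} |e_1|+|e_2|\leq d.
$$
Hence
$$
|Q_r(y/\beta_r)|\geq s^3-(d+1)s^2-s-1\geq 2s^2-s-1\geq s(s+1).
$$
Lemma~\ref{descent.lem}, applied to $(A_r,B_r)$, gives an integral point $(x,y,z)$ of $S_r$, and $|x/\alpha_r|\geq s+1$ by (\ref{scale.say}.3). If $r\geq 1$ then $\gcd(y,c_r)=1$ by (\ref{seq.say}.2) and the last part of the lemma, so the new point is again large.

Consequently, a large point of $S_r$ leads in $r$ steps to an integral point of $S_0$ with $|x/\alpha|\geq r$.
\end{proof}

\begin{say}[Proof of Theorem~\ref{main.thm} for $|abc|>1$]\label{nonunit.say}
Here $|c_2|=|a^3bc^5|\geq 2$, and $c_{r+1}$ is a nonzero multiple of $c_r^2$. Since $\beta_r^3=c_r$ for $r\geq 1$, we get that $|\beta_r|\to\infty$.

Take $x=B_r(1)$ and $y=1$. Both $A_r(x)-c_r$ and $B_r(y)$ are multiples of $x$, so this gives an integral point of $S_r$. As $r\to\infty$, we have $y/\beta_r\to 0$. Also $Q_r(1/\beta_r)\to 1$, since there are at most four different $Q_r$. Thus, by (\ref{scale.say}.3) with $w=1$,
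$$
|x/\alpha_r|=|\beta_{r+1}|\cdot|Q_r(1/\beta_r)|\to\infty.
$$
So the point is large for all $r\gg 1$, and Corollary~\ref{large.cor} applies. \qed
\end{say}

\begin{say}[End of the proof of Theorem~\ref{main.thm}]\label{unit.say}
Let $a,b,c\in\{1,-1\}$. After multiplying the equation by $c$ and adjusting the signs of the variables, we have $a=b=c=1$. If $A(1)=0$ or $B(1)=0$, then $S_{A,B}$ contains the line $(1,0,z)$ or $(0,1,z)$. So assume that the integers $\|A\|,\|B\|$ are positive.

Now $\alpha_r=\beta_r=c_r=1$ and $d=\max\{\|A\|,\|B\|\}$. The sequences $(A_r,B_r)$ starting with $(A,B)$ and with $(B,A)$ are periodic; they run through
$$
(A,B),\ (B,\bar A),\ (\bar A,\bar B),\ (\bar B,A) \qtq{and}
(B,A),\ (A,\bar B),\ (\bar B,\bar A),\ (\bar A,B).
$$
Thus each of the {\it companion surfaces} $S_{A,B}, S_{\bar A,B}, S_{A,\bar B}, S_{\bar A,\bar B}$ occurs infinitely often, and with both orderings of $x,y$. Applying Corollary~\ref{large.cor} to $S_{A,B}$ or to its mirror image $S_{B,A}$, it is enough to find one integral point on one companion surface such that
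$$
xy\neq 0 \qtq{and} \max\{|x|,|y|\}\geq d+3.
\eqno{(\ref{unit.say}.1)}
$$
This task is unchanged if we swap $A$ and $B$, or replace $A$ by $\bar A$, or $B$ by $\bar B$.

\medskip
{\it The case $d\geq 2$.} We may assume that $|B(\epsilon)|=d$ for some $\epsilon=\pm 1$, and that $|a_1+1|\leq |a_2+1|$. Then $|a_1|\leq \frac d2+1\leq d$. Take
$$
x=\pm d \qtq{and} y=\epsilon A(x).
$$
Since $y\equiv\epsilon\pmod x$, the numbers $x,y$ are coprime and $x$ divides $B(y)$. Also $y$ divides $A(x)$. So $A(x)+B(y)-1$ is divisible by $x$ and by $y$, hence by $xy$, and we have an integral point. Note that $a_2d^2+1\neq 0$. Thus, for one of the two signs of $x$,
$$
|y|=d\,|d^2+a_1|+|a_2d^2+1|\geq d(d^2-d)+1\geq d^2+1\geq d+3.
$$

\medskip
{\it The case $d=1$.} Now $\|A\|=\|B\|=1$, so each of $A,B$ is one of
$$
\begin{array}{ll}
f=t^3-t+1, & \bar f=t^3-t^2+1,\\[.5ex]
g=t^3-2t^2-t+1,\quad & \bar g=t^3-t^2-2t+1.
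\end{array}
$$
Up to the above symmetries there are three pairs. Each has a point satisfying (\ref{unit.say}.1):
$$
\begin{array}{c|c|l}
(A,B) & (x,y,z) & A(x)+B(y)-1=xyz\\ \hline
\rule{0pt}{2.6ex}(f,\bar f) & (-5,7,-5) & -119+295-1=175\\
(\bar g,\bar f) & (5,7,11) & 91+295-1=385\\
(\bar g,g) & (-41,97,-207) & -70519+893759-1=823239
\end{array}
$$
This completes the proof. \qed
\end{say}

\begin{say}[Comments on \cite{Mor52}, \cite{Sch15} and \cite{KL24}]\label{comments}
The substitution $xw=B(y)$, the condition $\gcd(y,c)=1$, and the idea of starting far along the recursion and working backwards are due to Mordell, and were developed by Schinzel. For $xyz=ax^3+by^3+c$ and $r=2$, the point of Paragraph~\ref{nonunit.say} descends to one of Mordell's solutions. Lemma~\ref{descent.lem} is a variant, allowing non-unit coefficients, of the computation in \cite[26]{KVP24}; a hypothesis similar to (\ref{seq.say}.2) appears in \cite{Sch18}. The method is surveyed in \cite[Secs.6--7]{Gre26}. For polynomials with nonnegative coefficients, \cite{dSGZ26} treats it using cluster algebras.

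The hard part of \cite[Thm.4]{Sch15}, which also covers higher degrees, is to show that the recursion yields infinitely many different points. As described in \cite[16]{KL24}, this rests on delicate inductive estimates, and the starting points are monomials in $a,b,c$ with recursively defined exponents. The rescaling of Paragraph~\ref{scale.say} makes both unnecessary. It lets us use, for arbitrary $a,b,c$, the simple growth argument that \cite[27]{KVP24} and \cite[Cor.10]{KL24} use when $a,b,c$ are units.

For $|abc|=1$, the reduction to a single point on a companion surface is taken from \cite{KL24}. There an estimate settles the equations with $\max\{|a_1|+|a_2|,|b_1|+|b_2|\}\geq 7$, and the remaining ones are enumerated by computer. Measuring $A$ by $|a_1+1|+|a_2+1|$ instead gives an estimate that works for all $d\geq 2$, so no enumeration is needed. This also explains why the exceptions come from cubics that preserve $\{1,-1\}$, as was observed in \cite[Rem.13]{KL24}. Up to symmetry, our three exceptional pairs are those of \cite[Prop.12]{KL24}. They still require explicit points, but passing to companion surfaces gives smaller ones.
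\end{say}

\end{document}
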